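\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vre}{\vr_\ep}
\newcommand{\tr}{\tilde\vr}
\newcommand{\tre}{\tilde\vr_\ep}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vue}{\vu_\ep}
\newcommand{\vv}{\vc{v}}
\newcommand{\vU}{\vc{U}}
\newcommand{\vb}{\vc{b}}
\newcommand{\va}[1]{\left<#1\right>}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Divh}{{\rm div}_h}
\newcommand{\Curl}{{\bf curl}_x}
\newcommand{\Curlh}{{\rm curl}_h}
\newcommand{\Grad}{\nabla_x}
\newcommand{\nh}{\nabla_h}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Me}{\mathcal{M}_\ep}
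\newcommand{\DC}{C^\infty_c}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\intR}[1]{\int_{\R^2} #1 \,{\rm d}x_h}
\newcommand{\ii}{{\rm i}}
\newcommand{\ress}{[r_\ep]_{\rm ess}}
\newcommand{\rres}{[r_\ep]_{\rm res}}
\newcommand{\OO}{\mathsf{O}(1)}
\newcommand{\oo}{\mathsf{o}(1)}
\newcommand{\bProof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill Q.E.D.\par\medskip}

\title{Compressible viscous rotating fluids with centrifugal force:\\ the full range of scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the singular limit of the barotropic Navier-Stokes system in a rotating slab, with Rossby number $\ep$, Mach number $\ep^m$, centrifugal force and ill-prepared data, for every $m\ge1$. The limit is the 2-D incompressible Navier-Stokes system if and only if $m>3/2$. A $\beta$-term appears at $m=3/2$, and for $1<m<3/2$ the limit is a circular flow solving the heat equation. The velocity converges locally strongly for $m>1$, and may fail to do so for $m=1$. The results hold for all adiabatic exponents $\gamma>3/2$, and with gravity of any strength up to and including strong stratification.
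\end{abstract}

\section{Introduction}

In a rapidly rotating gas the Coriolis force tends to make the motion planar, while the centrifugal force stratifies the density in the radial direction. The outcome depends on the size of the Mach number relative to the Rossby number. We take the Rossby, Mach and Froude numbers equal to $\ep$, $\ep^m$ and $\ep^n$, where
\[
m\ge1,\qquad 0\le n\le m .
\]
The density $\vr$ and the velocity $\vu$ then obey the scaled \emph{Navier-Stokes system}
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0, \label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac1\ep\,\vb\times\vr\vu+\frac1{\ep^{2m}}\Grad p(\vr)
=\Div\mathbb{S}(\Grad\vu)+\frac1{\ep^2}\vr\Grad G+\frac1{\ep^{2n}}\vr\Grad g, \label{i2}
\end{gather}
with $\vb=[0,0,1]$ and
\[
\mathbb{S}(\Grad\vu)=\mu\Big(\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\mathbb{I}\Big),\qquad\mu>0 .
\]
The model potentials are $G=|x_h|^2$, $x_h=[x_1,x_2]$, for the centrifugal force and $g=1-|x_3|$ for gravity.

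The fluid fills the slab $\R^2\times(0,1)$, with complete slip on the boundary. As in \cite{FGGN}, we use the equivalent periodic formulation
\begin{equation}\label{sym}
\Omega=\R^2\times\mathcal T^1,\quad \mathcal T^1=\R/2\mathbb{Z},\qquad \vr,\ \vu_h \mbox{ even and } u_3 \mbox{ odd in } x_3 .
\end{equation}

\medskip\noindent
For incompressible rotating fluids we refer to \cite{CDGG}. System (\ref{i1}), (\ref{i2}) with $m=1$ and no external force was studied in \cite{FGN}. Feireisl, Gallagher, G\'erard-Varet and Novotn\'y \cite{FGGN} added the centrifugal force, with $g=0$. They proved weak convergence to the planar Navier-Stokes system for $m>10$, $\gamma>3/2$, and to a linear radial equation for $m=1$, $\gamma>3$. Here $\gamma$ is the adiabatic exponent. Del Santo, Fanelli, Sbaiz and Wr\'oblewska-Kami\'nska \cite{DFSW1}, working with the Navier-Stokes-Fourier system and $n=m/2$, lowered the first condition to $m\ge2$, a restriction which they trace to the behaviour of the static states. To our knowledge the range $1<m<2$ has remained open.

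Gravity has led to restrictions of its own, even when $G=0$. Feireisl and Novotn\'y \cite{FN} treat $1\le n<m/2$, with vanishing viscosity. The paper \cite{DFSW2} reaches $2n\le m+1$, $n<m$, and leaves open both the range $(m+1)/2<n<m$ and the strongly stratified case $n=m$. The latter was considered in \cite{FLN} for well-prepared data.

\medskip\noindent
We remove these restrictions for the barotropic system. For $G=|x_h|^2$, any $\gamma>3/2$ and any $0\le n\le m$, the picture is as follows.
\begin{itemize}
\item \textsc{The case $m>3/2$.} The limit is the planar Navier-Stokes system.
\item \textsc{The case $m=3/2$.} This system acquires a Coriolis term with a coefficient proportional to $|x_h|^2$.
\item \textsc{The case $1<m<3/2$.} The limit flow is circular and solves the heat equation.
\item \textsc{The case $m=1$.} The limit is the linear equation of \cite{FGGN}, with vertically averaged coefficients.
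\end{itemize}
The exponent $3/2$ has a simple formal explanation. For $g=0$ the static density is close to $1+\ep^{2(m-1)}G/p'(1)$. The potential vorticity $(\ep^{-1}+\Curlh\vu_h)/\vr$ therefore contains the term $-\ep^{2m-3}G/p'(1)$, which acts like the topographic $\beta$-effect of geophysics \cite{Ped}.

\medskip\noindent
A proof has to deal with two difficulties.
\begin{itemize}
\item Acoustic, inertial and Rossby waves coexist, with frequencies $\ep^{-m}$, $\ep^{-1}$ and $\ep^{2m-3}$. The coefficients of the wave operator are variable and unbounded.
\item Some of these waves may be trapped, so that dispersion alone cannot control the convective term.
\end{itemize}
We use neither dispersive estimates nor a spatial regularization of the solutions. We show instead that, if a quadratic quantity fails to converge, the failure can be detected at a single time frequency $\tau_\ep$. This produces a non-zero solution of a \emph{stationary} linear problem, which is determined by the size of $\tau_\ep$. In each case this solution either vanishes or does not contribute to the convective term.

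The reduction is related to the time-frequency defect measures of M\'etivier and Schochet \cite{MS}, to the passage from resolvent to evolution estimates in \cite{BZ}, and to the use of the RAGE theorem in \cite{FGN}. The cancellation for Rossby waves is a time-harmonic form of the one found by Gallagher and Saint-Raymond \cite{GSR} and used in \cite{FGGN}. The cancellation for $m=1$ extends that of \cite{FGGN} to densities depending on $x_3$. It is a compressible counterpart of Greenspan's theorem \cite{Gr} on inertial modes.

Section \ref{p} contains the hypotheses, the uniform bounds and the main results. The tools common to all regimes are developed in Section \ref{t}. The case $m>1$ is treated in Section \ref{an} and the case $m=1$ in Section~\ref{is}.

\section{Preliminaries and statement of the main results}\label{p}

We write $\va{f}$ for the average of $f$ in $x_3$, and normalize the measure so that $\intO{f}=\intR{\va f}$. We set $\vc a^\perp=[-a_2,a_1]$, $\nh^\perp=[-\partial_2,\partial_1]$ and $\Curlh\vc a=\partial_1a_2-\partial_2a_1$. The letter $K$ stands for an arbitrary compact subset of $\Omega$. The parameter $\ep$ is small, and the constants $c$ do not depend on it.

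\subsection{Main assumptions}

The hypotheses on $p$, on $G$ and on the data are those of \cite{FGGN}. We suppose that
\begin{gather}
p\in C^1[0,\infty)\cap C^2(0,\infty),\quad p'>0 \mbox{ on }(0,\infty),\quad
\lim_{\vr\to\infty}\frac{p'(\vr)}{\vr^{\gamma-1}}\in(0,\infty),\quad\gamma>\frac32, \label{Hp}\\
G\in W^{1,\infty}_{\rm loc}(\Omega),\quad |\Grad G|\le c(1+|x_h|),\quad g=g(x_3)\in W^{1,\infty}(\mathcal T^1),\quad G,\,g\ge0\mbox{ and even in }x_3. \label{HG}
\end{gather}
The static density $\tre\ge1$ is given by
\begin{equation}\label{stat}
P(\tre)=\ep^{2(m-1)}G+\ep^{2(m-n)}g,\qquad P(\vr)=\int_1^\vr\frac{p'(z)}z\,{\rm d}z .
\end{equation}
Put $\iota=1$ if $m=1$ and $\iota=0$ if $m>1$. Since $P$ is a $C^2$ diffeomorphism of $[1,\infty)$ onto $[0,\infty)$,
\[
\tre\to\tr\ \mbox{ in }W^{1,\infty}_{\rm loc}(\Omega),\qquad\mbox{where}\quad P(\tr)=\iota\,G+1_{\{n=m\}}\,g .
\]
Note that $\tr=\tr(x_3)$ if $m>1$ or $G=0$. The initial data are \emph{ill-prepared}: $\vr(0)=\tre+\ep^mr_{0,\ep}$ and $\vu(0)=\vu_{0,\ep}$, where
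\begin{equation}\label{data}
\begin{gathered}
\|r_{0,\ep}\|_{L^2\cap L^\infty(\Omega)}+\|\tre^{(\gamma-2)/2}r_{0,\ep}\|_{L^2(\Omega)}+\|\sqrt{\tre}\,\vu_{0,\ep}\|_{L^2(\Omega)}\le c,\\
r_{0,\ep}\to r_0,\quad\vu_{0,\ep}\to\vU_0\quad\mbox{weakly in }L^2(\Omega).
\end{gathered}
\end{equation}

\subsection{Finite energy weak solutions}

Let $E(\vr,\tr)=\int_{\tr}^{\vr}(\vr-z)P'(z)\,{\rm d}z$ be the relative entropy. A \emph{finite energy weak solution} is a pair $\vre\ge0$, $\vue\in L^2(0,T;W^{1,2}(\Omega;\R^3))$ in the class (\ref{sym}) with the following properties:
\begin{itemize}
\item equations (\ref{i1}), (\ref{i2}) and the initial conditions hold weakly, for test functions in $\DC([0,T)\times\Omega)$;
\item for a.a. $t\in(0,T)$, the quantity
\begin{equation}\label{en}
\intO{\Big(\frac12\vre|\vue|^2+\frac1{\ep^{2m}}E(\vre,\tre)\Big)(t)}+\int_0^t\intO{\mathbb{S}(\Grad\vue):\Grad\vue}\dt'
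\end{equation}
does not exceed the energy of the initial data.
\end{itemize}
Such solutions are constructed by the methods of \cite{Li,FNP}, see \cite[Section 2.3]{FGGN}. From now on (\ref{Hp})--(\ref{data}) are in force, and $\vre,\vue$ is any family of finite energy weak solutions.

\subsection{Uniform bounds}

Set $r_\ep=(\vre-\tre)/\ep^m$. Let $[f]_{\rm ess}$ equal $f$ on the set $\{\tre/2<\vre<2\tre\}$ and zero elsewhere, and let $[f]_{\rm res}=f-[f]_{\rm ess}$. We have $P'(z)\simeq z^{\gamma-2}$ for $z\ge1/2$. Hence $E(\vre,\tre)\simeq P'(\tre)(\vre-\tre)^2$ on the essential set, and $E(\vre,\tre)\ge c(\vre^\gamma+\tre^\gamma)$ on the residual set. The initial energy is bounded by (\ref{data}), so for a.a.~$t$
\begin{equation}\label{b1}
\|\sqrt{\vre}\,\vue\|_{L^2(\Omega)}+\|\sqrt{P'(\tre)}\,\ress\|_{L^2(\Omega)}\le c,\qquad
\intO{[\vre^\gamma+\tre^\gamma]_{\rm res}}\le c\,\ep^{2m}.
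\end{equation}
As $\tre\ge1$, we have $|\vre-\tre|^a\le\vre^\gamma+\tre^\gamma$ for $1\le a\le\gamma$. Therefore
\begin{equation}\label{b2}
\|\rres\|_{L^{3/2}(\Omega)}\le c\,\ep^{m/3},\qquad\|r_\ep\|_{L^{\min\{2,\gamma\}}(K)}\le c(K).
\end{equation}
The residual set has measure at most $c\,\ep^{2m}$, whence $\|\vue\|^2_{L^2(\Omega)}\le c+c\,\ep^{4m/3}\|\vue\|_{L^6(\Omega)}^2$. We combine this with the embedding $W^{1,2}\subset L^6$ and with $\intO{\mathbb{S}(\Grad\vu):\Grad\vu}\ge\mu\|\Grad\vu\|_{L^2}^2$, and then interpolate. For every measurable $I\subset(0,T)$ we obtain
\begin{equation}\label{b3}
\int_0^T\|\vue\|^2_{W^{1,2}(\Omega)}\dt\le c,\qquad\int_I\|\vue\|^2_{L^2\cap L^4(\Omega)}\dt\le c\,(|I|+\ep)^{1/4}.
\end{equation}
By H\"older's inequality,
\begin{equation}\label{b4}
\|r_\ep\vue\|_{L^2(0,T;L^{6/5}(K))}+\big\|r_\ep|\vue|^2\big\|_{L^1((0,T)\times K)}\le c(K).
\end{equation}

\subsection{Main results}

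The limit problems involve three functions of $x_h$:
\[
\sigma=\va{\tr},\qquad M=\va{\frac1{P'(\tr)}},\qquad B=\va{\frac G{P'(\tr)}}.
\]
For $m>1$ the first two are constants. If in addition $n<m$ or $g=0$, then $\tr=\sigma=1$ and $B=\va G/p'(1)$. We consider two modes of convergence to a planar field $\vU=[\vU_h(t,x_h),0]$:
\begin{align}
&\vue\to\vU\quad\mbox{weakly in }L^2(0,T;W^{1,2}(\Omega;\R^3)), \label{weak}\\
&\vue\to\vU\quad\mbox{strongly in }L^2((0,T)\times K;\R^3)\mbox{ for every }K. \label{strong}
\end{align}

\subsubsection{Multiscale limit ($m\ge3/2$)}

For $\nu\in\{0,1\}$ consider the planar system
\begin{equation}\label{NS}
\sigma\big(\partial_t\vU_h+\Divh(\vU_h\otimes\vU_h)\big)-\nu B\,\vU_h^\perp+\nh\Pi=\mu\Delta_h\vU_h,\qquad\Divh\vU_h=0,
\end{equation}
where $\vU_h(0)$ is the Helmholtz projection of $\va{\tr\,\vU_{0,h}}/\sigma$. Weak solutions are taken in $L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})$, with compactly supported solenoidal test functions. For $\nu=0$ this is the Navier-Stokes system, whose weak solution is unique and continuous with values in $L^2$.

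\begin{Theorem}\label{T1}
Assume (\ref{Hp})--(\ref{data}) and $0\le n\le m$.
\begin{enumerate}
\item[(i)] If $m>3/2$, then (\ref{weak}) and (\ref{strong}) hold, and $\vU_h$ is the solution of (\ref{NS}) with $\nu=0$.
\item[(ii)] If $m=3/2$, then every sequence $\ep\to0$ has a subsequence along which (\ref{weak}) and (\ref{strong}) hold, with $\vU_h$ a weak solution of (\ref{NS}) with $\nu=1$. If $B$ is the sum of a radial function and a bounded function, this solution is unique and the whole family converges.
\item[(iii)] If $1<m\le3/2$ and $B$ is not constant, then there are data $r_{0,\ep}=0$, $\vu_{0,\ep}=\vU_0\in\DC(\Omega;\R^3)$ for which no subsequence converges weakly to the solution of (\ref{NS}) with $\nu=0$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
By (\ref{b2}), $\vre-\tre$ is of order $\ep^m$ in $L^\infty(0,T;L^{\min\{2,\gamma\}}(K))$. If $g=0$ and $m\ge2$, one may replace $\tre$ by $1$. Thus part (i) contains \cite[Theorem 1]{FGGN}, and part (iii) shows that its range is optimal.
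\end{Remark}

\subsubsection{Constrained limit ($1<m<3/2$)}

Below the threshold the geometry of $G$ matters. We say that $G$ is \emph{of centrifugal type} if
\begin{gather}
\nh G=a\,\nh\va G\ \mbox{ a.e. in $\Omega$, for some function }a=a(x)\ge0, \label{C1}\\
\va G\ge c|x_h|^2\ \mbox{ and }\ \nh\va G\ne0\ \mbox{ a.e. outside some disc, with }c>0. \label{C2}
\end{gather}
Condition (\ref{C1}) says that the direction of the horizontal force does not depend on the height. It holds whenever $G=G(x_h)$. No symmetry is required, and $G$ may have plateaus.

Let $G$ be of centrifugal type, or let $G=0$. We define a limit problem that also serves for $m=1$. For $m>1$ put
\begin{equation}\label{V}
\V=\big\{\phi\in W^{1,2}(\R^2;\R^2)\ \big|\ \Divh\phi=0,\ \phi\cdot\nh\va G=0\big\}.
\end{equation}
For $m=1$, let $\V$ consist of those fields in (\ref{V}) that have a stream function $\psi$, $\phi=\nh^\perp\psi$, with $\sigma|\nh\psi|^2+M\psi^2\in L^1(\R^2)$. If $m=1$ and $G\ne0$, then (\ref{HG}) and (\ref{C2}) give $1+G\simeq(1+|x_h|)^2$, so that
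\begin{equation}\label{growth}
\sigma\simeq(1+|x_h|)^\alpha,\qquad M\simeq(1+|x_h|)^{\alpha-2},\qquad\alpha=\frac2{\gamma-1}>0 .
\end{equation}
In all cases $M\notin L^1(\R^2)$, so this stream function is unique. We set
\[
(\phi,\phi')_*=\intR{\big(\sigma\,\phi\cdot\phi'+\iota M\psi\psi'\big)},\qquad\|\phi\|_\V^2=\|\phi\|_*^2+\|\nh\phi\|_{L^2}^2 .
\]
Let $\V_c$ be the set of compactly supported elements of $\V$. Their stream functions are always taken with compact support. The \emph{constrained problem} consists in finding $\vU_h\in L^2(0,T;\V)$, with $\|\vU_h\|_*\in L^\infty(0,T)$, such that
\begin{equation}\label{L}
(\vU_h(t),\phi)_*+\int_0^t\intR{\big(\mu\nh\vU_h-\sigma\vU_h\otimes\vU_h\big):\nh\phi}\dt'
=\intO{\big(\tr\,\vU_{0,h}\cdot\phi+\iota\,r_0\psi\big)}
\end{equation}
for every $\phi=\nh^\perp\psi\in\V_c$ and a.a. $t$.

\begin{Theorem}\label{T2}
Assume (\ref{Hp})--(\ref{data}), $1<m<3/2$ and $0\le n\le m$. Let $G$ be of centrifugal type or zero. Then (\ref{weak}) holds, and $\vU_h$ is the unique solution of (\ref{L}). Moreover:
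\begin{enumerate}
\item[(i)] If $G=|x_h|^2$, then (\ref{strong}) holds and
\begin{equation}\label{heat}
\sigma\,\partial_t\vU_h=\mu\Delta_h\vU_h,\qquad
\vU_h(0,x_h)=\frac{x_h^\perp}{2\pi\sigma|x_h|^2}\oint_{|y|=|x_h|}\va{\tr\,\vU_{0,h}}\cdot{\rm d}y .
\end{equation}
\item[(ii)] If $G=0$, then (\ref{strong}) holds and $\vU_h$ solves (\ref{NS}) with $\nu=0$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{Ralign}
Theorem \ref{T2} is false without (\ref{C1}); a counterexample is given in Section \ref{opt}. For $m<3/2$ we do not identify the limit for potentials $G\neq0$ that are not of centrifugal type.
\end{Remark}

\subsubsection{Stratified limit ($m=1$)}

\begin{Theorem}\label{T3}
Assume (\ref{Hp})--(\ref{data}), $m=1$ and $0\le n\le1$. Let $G$ be of centrifugal type or zero. Then (\ref{weak}) holds, $\vU_h$ is the unique solution of (\ref{L}), and
\[
r_\ep\to\frac R{P'(\tr)}\quad\mbox{weakly-(*) in }L^\infty(0,T;L^{\min\{2,\gamma\}}(K)),
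\]
where $R=R(t,x_h)$ is the stream function of $\vU_h$. Moreover:
\begin{enumerate}
\item[(i)] If $G=|x_h|^2$, then $R$ is radial and
\[
\partial_t\big(MR-\Divh(\sigma\nh R)\big)+\mu\Delta_h^2R=0 .
\]
\item[(ii)] If $G=0$, then (\ref{strong}) holds and
\[
\partial_t(\sigma\Delta_hR-MR)+\sigma\,\nh^\perp R\cdot\nh\Delta_hR=\mu\Delta_h^2R .
\]
\item[(iii)] If $G=|x_h|^2$, $g=0$ and $p(\vr)=\vr^\gamma$, there are smooth data for which (\ref{strong}) fails.
\end{enumerate}
\end{Theorem}

For $g=0$ and $\gamma>3$, the weak convergence in case (i) is \cite[Theorem 2]{FGGN}. The statements for $G=0$ cover the cases left open in \cite{DFSW2}.

\begin{Remark}
For $0<m<1$ and $G=|x_h|^2$ the limit is trivial under the normalization (\ref{stat}). Indeed (\ref{b1}) and the first bound in (\ref{b3}) remain valid, while $\tre\to\infty$ a.e. For each $L$, the measure of $K\cap\{\vre\le L\}$ thus tends to zero uniformly in time, and $\limsup_{\ep\to0}\|\vue\|^2_{L^2((0,T)\times K)}\le c/L$.
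\end{Remark}

\section{Time oscillations}\label{t}

Passing to a subsequence, we may assume that $\vue\to\vU$ weakly in $L^2(0,T;W^{1,2})$ and that $\ress\to r$ weakly-(*) in $L^\infty(0,T;L^2(K))$. By (\ref{b1}), the functions $\sqrt{\tr}\,\vU$ and $\sqrt{P'(\tr)}\,r$ belong to $L^\infty(0,T;L^2(\Omega))$. Whenever the limit problem has a unique solution, convergence of the whole family follows.

\subsection{Wave equations}

Put $q_\ep=P'(\tre)r_\ep$, $\vc w_\ep=\vre\vue/\tre$ and
\[
\mathbb{F}_\ep=\vre\vue\otimes\vue-\mathbb{S}(\Grad\vue)+\frac{p(\vre)-p(\tre)-p'(\tre)(\vre-\tre)}{\ep^{2m}}\,\mathbb{I}.
\]
By (\ref{b1}) and (\ref{b3}), $\mathbb{F}_\ep$ is bounded in $L^2(0,T;L^1(K))$. After subtraction of the static balance, the system reads
\begin{gather}
\ep^m\ddt\intO{r_\ep\psi}=\intO{\vre\vue\cdot\Grad\psi}, \label{w1}\\
\ddt\intO{\vre\vue\cdot\varphi}+\frac1\ep\intO{(\vb\times\vre\vue)\cdot\varphi}-\frac1{\ep^m}\intO{q_\ep\,\Div(\tre\varphi)}=\intO{\mathbb{F}_\ep:\Grad\varphi}, \label{w2}
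\end{gather}
with the prescribed initial values. All coefficients are locally integrable, so any compactly supported Lipschitz functions $\psi(x)$, $\varphi(x)$ are admissible.

Let $\Omega_k=\Omega\cap\{|x_h|<k\}$. We write $\OO$ for a family that is bounded in $L^2(0,T;W^{-3,2}(\Omega_k))$ for every $k$, and $\oo$ for a family that tends to zero in these spaces. Recall that $W^{3,2}_0(\Omega_k)\subset C^1$. By (\ref{b2})--(\ref{b4}),
\begin{equation}\label{w3}
\begin{gathered}
\vc w_\ep=\vue+\oo,\qquad\sqrt{\vre}\,\vue=\sqrt{\tr}\,\vue+\oo,\\
r_\ep=\ress+\oo,\qquad q_\ep=P'(\tr)\ress+\oo .
\end{gathered}
\end{equation}
Using (\ref{w1}), and (\ref{w2}) with $\varphi/\tre$ in place of $\varphi$, we get
\begin{gather}
\ep^m\partial_tr_\ep+\Div(\tr\,\vue)=\oo, \label{w4}\\
\partial_t\vc w_\ep+\ep^{-1}\vb\times\vc w_\ep+\ep^{-m}\Grad q_\ep=\OO. \label{w5}
\end{gather}

For $m>1$ we also need the balance of potential vorticity. Let $\vr^g_\ep(x_3)=P^{-1}(\ep^{2(m-n)}g)$ be the static density due to gravity alone. Then $\vr_\ep^g\to\tr$ in $W^{1,\infty}$, and
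\[
\beta_\ep:=\frac{\tre-\vr^g_\ep}{\ep^{2(m-1)}}\to\beta:=\frac G{P'(\tr)}\quad\mbox{locally uniformly.}
\]
For $\psi\in\DC(\R^2)$ take $\varphi_\ep=(\vr_\ep^g/\tre)[\nh^\perp\psi,0]$ in (\ref{w2}). We have $\Div(\tre\varphi_\ep)=0$, and the Coriolis term equals
\[
\frac1\ep\intO{\vr^g_\ep\,\vc w_{\ep,h}\cdot\nh\psi}
=\frac1\ep\intO{\vre\vu_{\ep,h}\cdot\nh\psi}-\ep^{2m-3}\intO{\beta_\ep\vc w_{\ep,h}\cdot\nh\psi}.
\]
With (\ref{w1}) this gives the exact identity
\begin{equation}\label{PV}
\ddt\intO{\big(\vr_\ep^g\,\vc w_{\ep,h}\cdot\nh^\perp\psi+\ep^{m-1}r_\ep\psi\big)}-\ep^{2m-3}\intO{\beta_\ep\vc w_{\ep,h}\cdot\nh\psi}=\intO{\mathbb{F}_\ep:\Grad\varphi_\ep}.
\end{equation}
In particular,
\begin{equation}\label{w6}
\partial_t\big(\Curlh\va{\tr\,\vu_{\ep,h}}+\oo\big)-\ep^{2m-3}\big(\Divh\va{\beta\,\vu_{\ep,h}}+\oo\big)=\OO .
\end{equation}

\subsection{Slow variables}\label{slow}

In this subsection $G$ is of centrifugal type or zero. By (\ref{C1}), for any field $\phi=\phi(x_h)$ the following conditions, each understood almost everywhere, are equivalent:
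\begin{equation}\label{equiv}
\phi\cdot\va{\frac{\nh G}{P'(\tr)}}=0\quad\Longleftrightarrow\quad\phi\cdot\nh G=0\quad\Longleftrightarrow\quad\phi\cdot\nh\va G=0 .
\end{equation}

\begin{Lemma}\label{Ldens}
The set $\V_c$ is dense in $\V$, and problem (\ref{L}) has at most one solution.
\end{Lemma}

\bProof For $G=0$ the density is standard. Otherwise, let $\chi\in\DC(\R)$ equal $1$ near $0$, and for $\phi\in\V$ put $\phi_L=\chi(\va G/L)\phi$. This field is solenoidal and, by (\ref{C2}), lies in $\V_c$. Moreover $|\nh\chi(\va G/L)|\le cL^{-1/2}$. So $\phi_L\to\phi$ in $W^{1,2}$ and in $L^2(\sigma\,{\rm d}x_h)$ as $L\to\infty$, which is enough for $m>1$.

For $m=1$, multiply the inequality
\[
\Divh\big(x_h(1+|x_h|^2)^{\alpha/2-1}\big)\ge\min\{2,\alpha\}\,(1+|x_h|^2)^{\alpha/2-1}
\]
by $\psi^2$ and integrate by parts. In view of (\ref{growth}), this gives Hardy's inequality $\int M\psi^2\le c\int\sigma|\nh\psi|^2$ for compactly supported $\psi$. Hence the stream functions of $\phi_L$ converge in $L^2(M\,{\rm d}x_h)$, and their limit is the stream function of $\phi$.

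We turn to uniqueness. Let $\vU_h\in\V$ and $\phi\in\V_c$. By (\ref{equiv}), both $\sigma\vU_h$ and $\sigma\phi$ are solenoidal. The two fields are parallel outside $Z=\{\nh\va G=0\}$. Thus
\begin{equation}\label{Z}
\intR{\sigma\vU_h\otimes\vU_h:\nh\phi}=-\int_Z\sigma\,(\Curlh\vU_h)\,\vU_h^\perp\cdot\phi\,{\rm d}x_h .
\end{equation}
Since $\sigma$ is essentially bounded on $Z$, identity (\ref{L}), rewritten by means of (\ref{Z}), extends to all $\phi\in\V$. By Ladyzhenskaya's inequality, solutions lie in $L^4((0,T)\times\R^2)$, so the nonlinear term lies in $L^{4/3}$. Let $\vc D=\vU_h^1-\vU_h^2$ be the difference of two solutions, extended by zero for $t<0$. Regularizing its equation in time and testing with the regularized $\vc D$, we obtain for a.a. $t$
\[
\frac12\|\vc D(t)\|_*^2+\mu\int_0^t\|\nh\vc D\|_{L^2}^2\dt'\le c\int_0^t\|\nh\vc D\|_{L^2}^{3/2}\|\vc D\|_{L^2}^{1/2}\|\vU_h^2\|_{L^4}\dt' .
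\]
The inequalities of Young and Gronwall give $\vc D=0$. \qed

The elements of $\V_c$ need not be Lipschitz, and smoothing them destroys the constraint. The next result shows that they can nevertheless serve as test functions. The proof smooths them at the scale $\ep^m$, where the two resulting errors both vanish.

\begin{Proposition}\label{Pslow}
For $\phi=\nh^\perp\psi\in\V_c$ and a.a. $t$,
\begin{equation}\label{sl}
\begin{aligned}
\intO{\big(\tr\,\vu_{\ep,h}\cdot\phi+\iota\ress\psi\big)(t)}
&=\intO{\big(\tr\,\vU_{0,h}\cdot\phi+\iota\,r_0\psi\big)}\\
&\quad+\int_0^t\intO{\big(\tr\,\vu_{\ep,h}\otimes\vu_{\ep,h}-\mu\nh\vu_{\ep,h}\big):\nh\phi}\dt'+e^\phi_\ep(t),
\end{aligned}
\end{equation}
where $e_\ep^\phi\to0$ in $L^2(0,T)$.
\end{Proposition}

\bProof Let $\psi_\ep$ and $\phi_\ep=\nh^\perp\psi_\ep$ be obtained by convolution with an even regularizing kernel of width $\ell=\ep^m$. Since $\phi\in W^{1,2}(\R^2)$,
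\begin{equation}\label{moll}
\|\phi_\ep-\phi\|_{L^2}=o(\ell),\qquad\|\phi_\ep-\phi\|_{L^3}=o(\ell^{2/3}),\qquad\|\nh\phi_\ep\|_{L^\infty}=o(\ell^{-1}).
\end{equation}
The first estimate follows from Plancherel's theorem and dominated convergence. The second follows from $\|f\|_{L^3}\le c\|f\|_{L^2}^{2/3}\|\nh f\|_{L^2}^{1/3}$. For the third, $\ell\,|\nh\phi_\ep|$ is controlled by the $L^2$ norm of $\nh\phi$ on a disc of radius $\ell$.

Take $\varphi=[\phi_\ep,0]$ in (\ref{w2}). Using (\ref{w1}), (\ref{stat}) and $\phi\cdot\nh G=0$, we find
\[
\begin{aligned}
\ddt\intO{\big(\vre\vu_{\ep,h}\cdot\phi_\ep+\ep^{m-1}r_\ep\psi_\ep\big)}
&=\intO{\big(\tre\vu_{\ep,h}\otimes\vu_{\ep,h}-\mu\nh\vu_{\ep,h}\big):\nh\phi_\ep}\\
&\quad+\ep^m\intO{r_\ep\vu_{\ep,h}\otimes\vu_{\ep,h}:\nh\phi_\ep}\\
&\quad+\ep^{m-2}\intO{r_\ep(\phi_\ep-\phi)\cdot\nh G}.
\end{aligned}
\]
In the first term on the right, $\tre$ and $\phi_\ep$ may be replaced by $\tr$ and $\phi$; by (\ref{b3}) the error tends to zero in $L^1(0,T)$. The second term tends to zero in $L^1(0,T)$ by (\ref{b4}) and (\ref{moll}). By (\ref{b1}), (\ref{b2}) and (\ref{moll}), the third is at most
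\[
c\,\ep^{m-2}\big(\|\phi_\ep-\phi\|_{L^2}+\ep^{m/3}\|\phi_\ep-\phi\|_{L^3}\big)=o(\ep^{2m-2}),
\]
which tends to zero since $m\ge1$. We integrate in time. It remains to apply (\ref{b2})--(\ref{b4}) to the left-hand side and (\ref{data}) to its initial value. \qed

\subsection{Selection of a frequency}

We have to pass to the limit in the forms
\[
Q_K(\vv)=\int_K|\vv|^2\dx,\qquad Q_\phi(\vv)={\rm Re}\intO{\tr\,\vv_h\otimes\overline{\vv}_h:\nh\phi},\quad\phi\in\V_c .
\]
They are bounded Hermitian forms on $W^{1,2}(\Omega;\C^3)$. They are also sequentially weakly continuous, since $W^{1,2}(\Omega)$ is compactly embedded in $L^4(K)$. Let $Q$ be any one of them. In this subsection a hat denotes the Fourier transform in time.

\begin{Lemma}\label{Lsel}
Let $\theta\in\DC(0,T)$ be real, and suppose that $\int\theta^2Q(\vue)\dt$ does not tend to $\int\theta^2Q(\vU)\dt$. Let $f_\ep^j\in L^2(0,T;X_j)$, $j=1,2,\dots$, where the $X_j$ are Hilbert spaces, $X_1=W^{1,2}(\Omega;\C^3)$ and $f_\ep^1=\vue$. Then, along a subsequence, there are real numbers $\tau_\ep$ and $N_\ep$, with
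\[
|\tau_\ep|\to\infty,\qquad N_\ep\ge(1+|\tau_\ep|)^{-3/4},
\]
such that the operators $\Me f=N_\ep^{-1}\widehat{\theta f}(\tau_\ep)$ and $\Me'f=N_\ep^{-1}\widehat{\theta'f}(\tau_\ep)$ satisfy
\begin{gather}
\|\Me f_\ep^j\|_{X_j}^2+\|\Me'f_\ep^j\|_{X_j}^2\le2^j\|f_\ep^j\|^2_{L^2(0,T;X_j)}\quad\mbox{for all }j, \label{s1}\\
\Me\vue\to\vv\ \mbox{ weakly in }W^{1,2}(\Omega;\C^3),\qquad Q(\vv)\ne0. \label{s2}
\end{gather}
\end{Lemma}

\bProof Omitting the indices for which $f^j_\ep=0$, set
\[
N_\ep(\tau)^2=(1+|\tau|)^{-3/2}+\sum_j2^{-j}\,\frac{\|\widehat{\theta f_\ep^j}(\tau)\|_{X_j}^2+\|\widehat{\theta'f_\ep^j}(\tau)\|_{X_j}^2}{\|f_\ep^j\|^2_{L^2(0,T;X_j)}} .
\]
This is finite for every $\tau$. By Plancherel's theorem, $\int_\R N_\ep(\tau)^2\,{\rm d}\tau\le C$ with $C$ depending only on $\theta$, and
\[
2\pi\int_0^T\theta^2Q(\vue)\dt=\int_\R Q\big(\widehat{\theta\vue}(\tau)\big)\,{\rm d}\tau .
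\]
Along a subsequence, the last integral differs from the corresponding one for $\vU$ by at least some $3\eta>0$.

For each $\tau$ we have $\widehat{\theta\vue}(\tau)\to\widehat{\theta\vU}(\tau)$ weakly in $W^{1,2}$, with a bound independent of $\tau$ and $\ep$. So the integrals over $|\tau|\le k$ converge for every $k$. For large $k$, the integral of $|Q(\widehat{\theta\vU})|$ over $|\tau|>k$ is less than $\eta$. Hence, for every large $k$, there is $\ep<1/k$ such that
\[
\int_{|\tau|>k}\big|Q\big(\widehat{\theta\vue}(\tau)\big)\big|\,{\rm d}\tau>\eta\ge\frac\eta C\int_\R N_\ep(\tau)^2\,{\rm d}\tau .
\]
Choose $|\tau_\ep|>k$ with $|Q(\widehat{\theta\vue}(\tau_\ep))|>\eta N_\ep(\tau_\ep)^2/C$, and put $N_\ep=N_\ep(\tau_\ep)$. Then (\ref{s1}) holds, and $|Q(\Me\vue)|>\eta/C$. As $\Me\vue$ is bounded, a further extraction gives (\ref{s2}). \qed

We always apply the lemma to the following countable list of families:
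\begin{itemize}
\item $\vue$ in $W^{1,2}(\Omega)$, and $\sqrt{\vre}\,\vue$, $\sqrt{P'(\tre)}\,\ress$ in $L^2(\Omega)$;
\item each remainder $\OO$ or $\oo$ in (\ref{w3})--(\ref{w5}) and, if $m>1$, in (\ref{w6}), in each space $W^{-3,2}(\Omega_k)$;
\item in the setting of Section \ref{slow}, the scalar functions $e_\ep^\phi$, for $\phi$ in a countable subset of $\V_c$ dense in $\V$.
\end{itemize}
By (\ref{s1}), the operators $\Me$ and $\Me'$ send the bounded families of this list to bounded sequences, and the vanishing families to vanishing sequences. After one more extraction, $\Me\ress\to s$ weakly in $L^2(K)$. We call any pair $[s,\vv]$ obtained in this way a \emph{profile}, and we write $q=P'(\tr)s$. The component $v_3$ is odd in $x_3$, and
\begin{equation}\label{p0}
\vv\in W^{1,2}(\Omega),\qquad\sqrt{\tr}\,\vv\in L^2(\Omega),\qquad\sqrt{P'(\tr)}\,s\in L^2(\Omega).
\end{equation}

Apply $\Me$ to (\ref{w4}), (\ref{w5}) and (\ref{w6}). We have $\Me\partial_tf=\ii\tau_\ep\Me f-\Me'f$, and bounded terms are negligible with respect to $\tau_\ep$. Therefore
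\begin{gather}
\ii\ep^m\tau_\ep\big(s+o(1)\big)+\Div(\tr\,\vv)=o(1), \label{p1}\\
\ii\tau_\ep\big(\vv+o(1)\big)+\ep^{-1}\vb\times\big(\vv+o(1)\big)+\ep^{-m}\Grad\big(q+o(1)\big)=0, \label{p2}\\
\ii\tau_\ep\big(\Curlh\va{\tr\,\vv_h}+o(1)\big)=\ep^{2m-3}\big(\Divh\va{\beta\vv_h}+o(1)\big)\qquad(m>1), \label{p3}
\end{gather}
where $o(1)$ denotes distributions on $\Omega$ that tend to zero.

In the setting of Section \ref{slow} there is one more relation. Let $A_\ep$ be the right-hand side of (\ref{sl}) without $e_\ep^\phi$. It is bounded in $W^{1,1}(0,T)$, so $|\Me A_\ep|\le c/(N_\ep|\tau_\ep|)\to0$. By density and (\ref{p0}),
\begin{equation}\label{p4}
\intO{\big(\tr\,\vv_h\cdot\phi+\iota\,s\,\psi\big)}=0\qquad\mbox{for all }\phi\in\V .
\end{equation}

\begin{Proposition}\label{Pcrit}
If $Q(\vv)=0$ for every profile, then $\int_0^tQ(\vue)\dt'\to\int_0^tQ(\vU)\dt'$ for all $t\in[0,T]$. In particular, if $\vv=0$ for every profile, then $\vue\to\vU$ in $L^2((0,T)\times K)$.
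\end{Proposition}

\bProof By Lemma \ref{Lsel}, convergence holds with any weight $\theta^2$. The second bound in (\ref{b3}) allows us to let $\theta^2$ increase to the characteristic function of $(0,t)$. For the last assertion take $Q=Q_K$. \qed

\subsection{Waves in a horizontally homogeneous medium}

\begin{Lemma}\label{Lliou}
Let $\tr=\tr(x_3)$, $\kappa\in\R$ and $\vv\in W^{1,2}(\Omega;\C^3)$. Then $\vv=0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\ii\vv+\kappa\,\vb\times\vv+\Grad z=0$ and $\ii az+\Div(\tr\,\vv)=0$, with $z\in L^2(\Omega)$ and $a=a(x_3)$ real and bounded;
\item[(b)] $\Curl(\ii\vv+\kappa\,\vb\times\vv)=0$ and $\Div(\tr\,\vv)=0$.
\end{enumerate}
\end{Lemma}

\bProof Here a hat denotes the Fourier transform in $x_h$, and a prime denotes $\partial_3$. In both cases, for a.a. $\xi\ne0$ there is $\widehat z\in W^{1,2}(\mathcal T^1)$ such that
\[
\ii\widehat\vv_h+\kappa\widehat\vv_h^\perp+\ii\xi\widehat z=0,\qquad\widehat v_3=\ii\widehat z\,',\qquad
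a\widehat z+\tr\,\xi\cdot\widehat\vv_h+(\tr\,\widehat z\,')'=0,
\]
with $a=0$ in case (b). The first equation gives
\[
\xi^\perp\cdot\widehat\vv_h=\ii\kappa\,\xi\cdot\widehat\vv_h,\qquad(1-\kappa^2)\,\xi\cdot\widehat\vv_h=-|\xi|^2\widehat z .
\]
If $\kappa^2=1$, then $\widehat z=0$. Otherwise
\[
(\tr\,\widehat z\,')'+a\widehat z=\frac{|\xi|^2}{1-\kappa^2}\,\tr\,\widehat z .
\]
This Sturm-Liouville problem has countably many eigenvalues, so again $\widehat z=0$ for a.a. $\xi$. Then $\widehat v_3$, $\xi\cdot\widehat\vv_h$ and $\xi^\perp\cdot\widehat\vv_h$ all vanish. \qed

\section{Anisotropic scaling: Proof of Theorems \ref{T1} and \ref{T2}}\label{an}

In this section $m>1$, so that $\tr=\tr(x_3)$ and $\sigma$ is constant.

\subsection{Preliminary remarks}

We have $\Curl(\vb\times\vv)=\vb\,\Div\vv-\partial_3\vv$. Hence, for a field with $v_3$ odd,
\begin{equation}\label{TP}
\Curl(\vb\times\vv)=0,\ \ \Div(\tr\,\vv)=0\quad\Longrightarrow\quad\vv=[\vv_h(x_h),0],\ \ \Divh\vv_h=0 .
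\end{equation}
Indeed, the first condition means $\partial_3\vv_h=0$ and $\Divh\vv_h=0$, and the second then gives $\partial_3(\tr v_3)=0$.

By (\ref{w4}) and the curl of (\ref{w5}), this applies to $\vU$. If $m<3/2$, we multiply (\ref{w6}) by $\ep^{3-2m}$ and obtain in addition
\begin{equation}\label{constr}
\vU_h\cdot\nh B=0 .
\end{equation}
So far only (\ref{HG}) has been required of $G$. Note that $\nh B=\va{\nh G/P'(\tr)}$. Under the hypotheses of Theorem \ref{T2}, it follows from (\ref{equiv}) that $\vU_h\in L^2(0,T;\V)$.

\subsection{Acoustic, inertial and Rossby waves}

\begin{Proposition}\label{Pclass}
Let $[s,\vv]$ be a profile. If $m\ge3/2$, then $\vv=0$. Under the hypotheses of Theorem \ref{T2},
\begin{equation}\label{Ross}
\vv=[\vv_h(x_h),0],\qquad\Divh\vv_h=0,\qquad\ii\sigma\,\Curlh\vv_h=\kappa\,\vv_h\cdot\nh B
\end{equation}
for some $\kappa\in\R$.
\end{Proposition}

\bProof We may assume that $\ep^m\tau_\ep$, $\ep\tau_\ep$ and $\ep^{2m-3}/\tau_\ep$ have limits in $[-\infty,\infty]$. There are four cases.
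\begin{itemize}
\item $\ep^m|\tau_\ep|\to\infty$. Dividing (\ref{p2}) by $\tau_\ep$ gives $\vv=0$.

\item $\ep^m\tau_\ep\to\lambda\in\R\setminus\{0\}$. Then $\ii\lambda s+\Div(\tr\,\vv)=0$ and $\ii\lambda\vv+\Grad q=0$. Lemma \ref{Lliou}(a), with $z=q/\lambda$ and $a=\lambda^2/P'(\tr)$, gives $\vv=0$.

\item $\ep^m\tau_\ep\to0$, and $(\ep\tau_\ep)^{-1}$ has a finite limit. We use (\ref{p1}) and the curl of (\ref{p2}) divided by $\tau_\ep$. Lemma \ref{Lliou}(b) gives $\vv=0$.

\item $\ep\tau_\ep\to0$. By (\ref{p1}) and the curl of (\ref{p2}) multiplied by $\ep$, implication (\ref{TP}) applies to $\vv$. Relation (\ref{p3}) becomes
\[
\ii\sigma\,\Curlh\vv_h+o(1)=\frac{\ep^{2m-3}}{\tau_\ep}\big(\vv_h\cdot\nh B+o(1)\big).
\]
If $\ep^{2m-3}/\tau_\ep\to\kappa\in\R$, we obtain (\ref{Ross}). For $m\ge3/2$ this always happens, with $\kappa=0$; then $\vv_h\in L^2$ is solenoidal and irrotational, hence zero. If the limit is infinite, then $m<3/2$ and $\vv_h\cdot\nh B=0$. The real and imaginary parts of $\vv_h$ then belong to $\V$, and (\ref{p4}) gives $\vv=0$.
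\end{itemize}
\qed

\subsection{Convergence for $m\ge3/2$}

Propositions \ref{Pcrit} and \ref{Pclass} give (\ref{strong}). In (\ref{PV}) we have $\varphi_\ep\to[\nh^\perp\psi,0]$ in $W^{1,\infty}$. As $\mathbb{F}_\ep$ is bounded in $L^2(0,T;L^1(K))$, we may replace $\varphi_\ep$ by this solenoidal field on the right-hand side, and the pressure part of $\mathbb{F}_\ep$ drops out. By (\ref{b4}) and (\ref{strong}), $\vre\vue\otimes\vue\to\tr\,\vU\otimes\vU$ in $L^1((0,T)\times K)$. Thus, with $\phi=\nh^\perp\psi$ and $\nu=\lim\ep^{2m-3}$,
\[
\ddt\intR{\sigma\vU_h\cdot\phi}-\nu\intR{B\,\vU_h^\perp\cdot\phi}=\intR{\big(\sigma\vU_h\otimes\vU_h-\mu\nh\vU_h\big):\nh\phi},
\]
and the first integral has the initial value $\intO{\tr\,\vU_{0,h}\cdot\phi}$. This is (\ref{NS}).

It remains to prove uniqueness for $\nu=1$ when $B=B_1(|x_h|)+B_2$ with $B_2$ bounded. The energy argument of Lemma \ref{Ldens} applies once we show that the term containing $B$ does not contribute. Let $\vc D=\nh^\perp\Psi$ be the time-regularized difference of two solutions, at a fixed time. Let $\chi_L=\chi(|x_h|/L)$ be a cut-off equal to $1$ for $|x_h|\le L$ and to $0$ for $|x_h|\ge2L$. For each $L$, normalize $\Psi$ to have zero mean on the annulus $\mathcal A_L=\{L<|x_h|<2L\}$. Poincar\'e's inequality gives $\|\Psi\|_{L^2(\mathcal A_L)}\le cL\|\vc D\|_{L^2(\mathcal A_L)}$. So the admissible test fields $\nh^\perp(\chi_L\Psi)$ tend to $\vc D$ in $W^{1,2}$, and
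\[
\intR{B\,\vc D^\perp\cdot\nh^\perp(\chi_L\Psi)}=\intR{B\,\Psi\,\nh^\perp\Psi\cdot\nh\chi_L}.
\]
The contribution of $B_1$ is zero, since its integrand is an angular derivative. That of $B_2$ is at most $c\|\vc D\|^2_{L^2(\mathcal A_L)}$, which tends to zero as $L\to\infty$. Parts (i) and (ii) of Theorem \ref{T1} are proved.

\subsection{The convective term for $1<m<3/2$}

Let $\phi\in\V_c$, and let $\vv$ satisfy (\ref{Ross}). Integration by parts gives
\[
Q_\phi(\vv)=-{\rm Re}\intR{\sigma(\Curlh\vv_h)\,\overline\vv_h^\perp\cdot\phi}
={\rm Re}\intR{\ii\kappa\,(\vv_h\cdot\nh B)\,\overline\vv_h^\perp\cdot\phi}.
\]
The last integrand vanishes where $\nh B=0$. Elsewhere $\phi=f\,\nh^\perp B$ with $f$ real, and the integrand equals $\ii\kappa f|\vv_h\cdot\nh B|^2$, which is purely imaginary. Hence $Q_\phi(\vv)=0$.

By Proposition \ref{Pcrit} we may let $\ep\to0$ in (\ref{sl}), and we obtain (\ref{L}). Together with Lemma \ref{Ldens}, this proves the first assertion of Theorem \ref{T2}.

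If $G=0$, then (\ref{Ross}) forces $\vv=0$, and (\ref{L}) is the Navier-Stokes system. This proves part (ii).

Let $G=|x_h|^2$, so that $B=M|x_h|^2$ with $M$ constant. Put $\omega=\Curlh\vv_h\in L^2(\R^2)$. Then (\ref{Ross}) reads $\ii\omega=\kappa'x_h\cdot\vv_h$ with $\kappa'\in\R$. Since $\Delta_h\vv_h=\nh^\perp\omega$, we get
\[
\ii\Delta_h\omega=-\kappa'\partial_\vartheta\omega,
\]
where $\vartheta$ is the polar angle. The $k$-th angular Fourier component of $\omega$ satisfies $-\Delta_h\omega_k=\kappa'k\,\omega_k$. The Laplacian has no eigenfunctions in $L^2(\R^2)$, so $\omega=0$ and $\vv=0$. This gives (\ref{strong}).

Finally, $\V$ now consists of the fields $f(|x_h|)x_h^\perp$ in $W^{1,2}$, and the convective term in (\ref{L}) vanishes by (\ref{Z}). The heat flow preserves such fields. The initial value in (\ref{heat}) is the orthogonal projection of $\va{\tr\,\vU_{0,h}}/\sigma$ on their closure in $L^2$. So the solution of (\ref{heat}) solves (\ref{L}), and Theorem \ref{T2} is proved. \qed

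\subsection{Optimality}\label{opt}

We prove Theorem \ref{T1}(iii). As $B$ is not constant, there is a solenoidal $\phi_0\in\DC(\R^2;\R^2)$ with $\phi_0\cdot\nh B\not\equiv0$. Take $\vU_0=[\phi_0,0]$, and suppose that a weak limit $\vU_h$ solves (\ref{NS}) with $\nu=0$. Then $\vU_h\cdot\nh B=0$ for a.a. $t$. For $m<3/2$ this is (\ref{constr}). For $m=3/2$, the field $\vU_h$ also solves (\ref{NS}) with $\nu=1$, so that $0=\Curlh(B\vU_h^\perp)=\vU_h\cdot\nh B$. Letting $t\to0$ gives $\phi_0\cdot\nh B=0$, a contradiction. \qed

We now justify Remark \ref{Ralign}. Let $1<m<5/4$, $g=0$, $p(\vr)=\vr^\gamma$ with $\gamma\ne2$, and
\[
G=1+(|x_h|-1)_+^2+A(x_h)\cos(\pi x_3),
\]
where $A\not\equiv0$ is smooth, compactly supported in the open unit disc, and $|A|\le1$. Conditions (\ref{HG}) and (\ref{C2}) hold. Put $\sigma_\ep=\va{\tre}$. In the unit disc, Taylor's formula gives
\[
1/\sigma_\ep=c_\ep-k\,\ep^{4(m-1)}\big(A^2+o(1)\big),\qquad k=\tfrac14(P^{-1})''(0)\ne0,
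\]
with constants $c_\ep\to1$. For smooth $\psi$ compactly supported in this disc, define $\varphi_\ep$ by
\[
\tre\varphi_\ep=\Big[\frac{\tre}{\sigma_\ep}\nh^\perp\psi,\ -\nh^\perp\psi\cdot\nh\int_0^{x_3}\frac{\tre}{\sigma_\ep}\,{\rm d}x_3'\Big].
\]
This field is periodic and solenoidal, and $\varphi_\ep$ is bounded in $C^1$. Insert $\varphi_\ep$ in (\ref{w2}), use (\ref{w1}) for the part of the Coriolis term containing $c_\ep$, and multiply by $\ep^{5-4m}$. In the limit, $\vU_h\cdot\nh A^2=0$.

On the other hand, every smooth solenoidal $\phi_0$ supported in the unit disc belongs to the space (\ref{V}), and a solution of (\ref{L}) with $\vU_0=[\phi_0,0]$ attains the value $\phi_0$ weakly at $t=0$. If $\phi_0\cdot\nh A^2\not\equiv0$, the limit $\vU_h$ therefore does not solve (\ref{L}).

\section{Isotropic scaling: Proof of Theorem \ref{T3}}\label{is}

\subsection{Preliminary results}

Let $m=1$. By (\ref{w4}) and (\ref{w5}), for a.a. $t$ the pair $[s,\vv]=[r(t),\vU(t)]$ satisfies (\ref{p0}) and
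\begin{equation}\label{eig}
\ii\lambda s+\Div(\tr\,\vv)=0,\qquad\ii\lambda\vv+\vb\times\vv+\Grad q=0,\qquad q=P'(\tr)s,
\end{equation}
with $\lambda=0$. For a profile, we may assume either that $\ep|\tau_\ep|\to\infty$, and then $\vv=0$ by (\ref{p2}), or that $\ep\tau_\ep\to\lambda\in\R$, and then (\ref{eig}) holds.

Consider (\ref{eig}) with $\lambda=0$. The second equation gives $q=q(x_h)$ and $\vv_h=\nh^\perp q$. The first becomes
\[
\vv_h\cdot\frac{\nh G}{P'(\tr)}+\partial_3(\tr\,v_3)=0 .
\]
Averaging in $x_3$ and using (\ref{equiv}), we get $\vv_h\cdot\nh G=0$. As $v_3$ is odd, it vanishes. By (\ref{p0}), the real and imaginary parts of $\vv_h$ belong to $\V$, with stream functions given by $q$, and
\[
\intO{\big(\tr\,\vv_h\cdot\phi+s\psi\big)}=(\vv_h,\phi)_* .
\]
This has two consequences. First, $\vU=[\vU_h,0]$, where $\vU_h$ lies in the class required in (\ref{L}) and has the stream function $R=P'(\tr)r$. Second, by (\ref{p4}), every profile with $\lambda=0$ vanishes.

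\subsection{Handling the convective term}

\begin{Proposition}\label{PGr}
Let $[s,\vv]$ satisfy (\ref{p0}) and (\ref{eig}) with $\lambda\in\R\setminus\{0\}$. Then $Q_\phi(\vv)=0$ for all $\phi\in\V_c$.
\end{Proposition}

\bProof Put $\varphi=[\phi,0]$. Then
\begin{equation}\label{phi}
\Div\varphi=0,\qquad\varphi\cdot\Grad\tr=0,\qquad\partial_3\varphi=0 .
\end{equation}
The integrations by parts below are legitimate. Indeed, $\tr$ is locally Lipschitz, products of two components of $[q,\vv]$ lie in $W^{1,3/2}_{\rm loc}\cap L^3_{\rm loc}$, and $\varphi\in W^{1,2}\cap L^3$ has compact support.

\medskip\noindent$\bullet$ {\bf Step 1.} We use the identity ${\rm Re}(\vv\cdot\Grad\overline\vv)={\rm Re}(\Curl\vv\times\overline\vv)+\frac12\Grad|\vv|^2$. As $\tr\varphi$ is solenoidal, the gradient does not contribute, and
\[
-Q_\phi(\vv)={\rm Re}\intO{\big(\Div(\tr\,\vv)\,\overline\vv+\tr\,\Curl\vv\times\overline\vv\big)\cdot\varphi}.
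\]
By (\ref{eig}),
\[
\Div(\tr\,\vv)\,\overline\vv=s\,\overline{\ii\lambda\vv}=-s\,\vb\times\overline\vv-s\Grad\overline q .
\]
We have ${\rm Re}(s\Grad\overline q)=\Grad|q|^2/(2P'(\tr))$, and $\varphi/P'(\tr)$ is solenoidal by (\ref{phi}). Thus
\begin{equation}\label{g1}
-Q_\phi(\vv)={\rm Re}\intO{\big((\tr\,\Curl\vv-s\vb)\times\overline\vv\big)\cdot\varphi}.
\end{equation}

\noindent$\bullet$ {\bf Step 2.} The curl of the second equation in (\ref{eig}) is $\ii\lambda\,\Curl\vv=\partial_3\vv-\vb\,\Div\vv$. Together with the first equation, it gives
\[
\ii\lambda\,(\tr\,\Curl\vv-s\vb)=\tr\,\partial_3\vv+(\vv\cdot\Grad\tr)\,\vb .
\]
So (\ref{g1}) becomes
\begin{equation}\label{g2}
-\lambda Q_\phi(\vv)=\intO{{\rm Im}\Big(\tr\,(\partial_3\vv\times\overline\vv)\cdot\varphi+(\vv\cdot\Grad\tr)\,\overline\vv\cdot(\varphi\times\vb)\Big)}.
\end{equation}

\noindent$\bullet$ {\bf Step 3.} Let $\vc A={\rm Im}\,\vv\times{\rm Re}\,\vv$. Then ${\rm Im}(\partial_3\vv\times\overline\vv)=\partial_3\vc A$. By Lagrange's identity and (\ref{phi}),
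\[
{\rm Im}\big((\vv\cdot\Grad\tr)\,\overline\vv\cdot(\varphi\times\vb)\big)=\vc A\cdot\big(\Grad\tr\times(\varphi\times\vb)\big)=(\partial_3\tr)\,\vc A\cdot\varphi .
\]
The integrand in (\ref{g2}) is therefore $\partial_3(\tr\,\vc A\cdot\varphi)$, and its integral is zero. \qed

\subsection{Conclusion}

We have shown that $Q_\phi$ vanishes on all profiles. By Proposition \ref{Pcrit}, the limit of (\ref{sl}) is (\ref{L}). Lemma \ref{Ldens} gives uniqueness, and the convergence of $r_\ep$ follows from (\ref{b2}).

If $G=|x_h|^2$, then $\sigma$, $M$ and the stream functions of the elements of $\V$ are radial, and the convective term vanishes by (\ref{Z}). This gives part (i) of Theorem \ref{T3}.

If $G=0$, then (\ref{L}) is the weak form of the equation in part (ii). In this case $\tr=\tr(x_3)$, and Lemma \ref{Lliou}(a), with $\kappa=1/\lambda$, $z=q/\lambda$ and $a=\lambda^2/P'(\tr)$, shows that the profiles with $\lambda\ne0$ vanish as well. Hence (\ref{strong}) holds.

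\subsection{Trapped waves}

It remains to prove part (iii). Now $\tre=\tr(|x_h|)$ is smooth, and the squared speed of sound $p'(\tr)=\gamma+(\gamma-1)|x_h|^2$ tends to infinity. We look for a solution of (\ref{eig}) with $\lambda>1$ of the form
\[
q=Y(|x_h|)\cos(\pi x_3),\qquad\vv_h=\frac{\ii\lambda\nh q-\nh^\perp q}{\lambda^2-1},\qquad v_3=\frac\ii\lambda\,\partial_3q,
\]
with $Y$ real. The second equation in (\ref{eig}) holds identically, and the first reduces to
\begin{equation}\label{Y}
-\frac{\lambda^2}{\lambda^2-1}\,\Divh(\tr\,\nh Y)+\pi^2\tr\,Y=\lambda^2\frac{\tr}{p'(\tr)}\,Y .
\end{equation}
For $\lambda\ge\sqrt2$ let
\[
\Lambda(\lambda)=\inf\Big\{\intR{\tr\Big(\frac{\lambda^2}{\lambda^2-1}|\nh Y|^2+\pi^2Y^2\Big)}\ \Big|\ Y\mbox{ radial},\ \intR{\frac{\tr\,Y^2}{p'(\tr)}}=1\Big\}.
\]
The infimum is attained, because $1/p'(\tr)\to0$ at infinity. The function $\Lambda$ is continuous and bounded, and $\Lambda\ge\gamma\pi^2>2$. So $\Lambda(\lambda)=\lambda^2$ for some $\lambda>\sqrt2$, and a minimizer solves (\ref{Y}).

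The function $y=\sqrt{\tr}\,Y\in L^2$ satisfies $-\Delta_hy+Wy=0$, where $W$ is smooth, has bounded derivatives, and tends to $\pi^2(1-\lambda^{-2})>0$ at infinity. By the maximum principle and interior estimates, $y$ and its derivatives decay exponentially. The same then holds for $q$, $s$ and $\vv$.

Take $r_{0,\ep}=s$ and $\vu_{0,\ep}=0$. Since $\va s=0$, the solution of (\ref{L}) is $\vU_h=0$. Put
\[
a_\ep(t)=\intO{\big(\vre\vue\cdot\overline\vv+r_\ep q\big)},\qquad a_\ep(0)=a_0:=\intO{P'(\tr)s^2}>0 .
\]
By (\ref{b1}) and (\ref{b2}), the norms of $\vre\vue$, $r_\ep$ and $q_\ep$ in $L^\infty(0,T;L^1(\Omega_k))$ grow at most polynomially in $k$, uniformly in $\ep$. The pressure part of $\mathbb{F}_\ep$ equals $(\gamma-1)\ep^{-2m}E(\vre,\tr)\,\mathbb{I}$, so $\mathbb{F}_\ep$ is bounded in $L^2(0,T;(L^1+L^2)(\Omega))$. We may therefore use $q$ in (\ref{w1}) and $\overline\vv$ in (\ref{w2}). With (\ref{eig}) this gives
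\[
\ddt a_\ep=\frac{\ii\lambda}\ep\,a_\ep+\intO{\mathbb{F}_\ep:\Grad\overline\vv},\qquad\mbox{whence}\qquad
\big|{\rm Im}\,a_\ep(t)-a_0\sin(\lambda t/\ep)\big|\le c\sqrt t .
\]
For a small fixed $t_0$, the norm of ${\rm Im}\,a_\ep$ in $L^2(0,t_0)$ thus stays away from zero. However, ${\rm Im}\,a_\ep=-\intO{\vre\vue\cdot{\rm Im}\,\vv}$, and this would tend to zero in $L^2(0,T)$ if (\ref{strong}) held. Theorem \ref{T3} is proved. \qed

\end{document}
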